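\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WFR}{\operatorname{WFR}}
\newcommand{\dist}{\operatorname{dist}}

\title{The sharp rate in the equivalence of the Square Root Normal Field and Wasserstein Fisher Rao distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Square Root Normal Field (SRNF) distance between two surfaces is an infimum over all bi-Lipschitz reparametrizations. Hartman, Bauer and Klassen proved that this infimum is the Wasserstein Fisher Rao (WFR) distance between the area measures of the surfaces. We determine how fast it is approached when the bi-Lipschitz constant is bounded by $L$. For $C^{1,1}$ surfaces of any genus the error is at most $CL^{-1/3}\log L$, with a uniform constant. The logarithm can be dropped for closed real analytic surfaces, and for each fixed pair whose area measures are not proportional. The exponent cannot be improved: two different tori of revolution with the same axis and area are at SRNF distance zero, but their best matching with constant $L$ has an error of exact order $L^{-1/3}$.
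\end{abstract}

\tableofcontents

\section{Introduction}
In elastic shape analysis two surfaces are compared by searching for the reparametrization that aligns them best. This search produces both a distance and a correspondence between the surfaces. For the Square Root Normal Field framework the distance is known to be the value of an unbalanced transport problem. This article asks how much a correspondence has to distort in order to come close to that value. We first recall the relevant work on elastic distances and on the approximation of transport plans.

{\bf Elastic distances between surfaces:} The SRNF distance was introduced by Jermyn, Kurtek, Klassen and Srivastava~\cite{JKKS}. In computations it is usually approximated by optimizing over a restricted family of diffeomorphisms, see e.g.~\cite{Laga}. Bauer, Hartman and Klassen~\cite{BHK} showed that for piecewise linear surfaces the exact value is the WFR distance~\cite{CPSV,LMS} between the area measures, and the same authors extended this to all Lipschitz surfaces in~\cite{HBK}. Their nearly optimal maps move small simplices to prescribed places and discard a remainder of small area, with no bound on the distortion. For curves the corresponding infimum is often attained~\cite{LRK,Bruveris}. Cristinelli and Iglesias~\cite{CI} recently proved attainment, together with a WFR formula, for convex loops. We know of no earlier quantitative form of the equivalence for surfaces.

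{\bf Transport plans and homeomorphisms:} In dimension at least two, measure preserving maps are $L^p$-limits of measure preserving diffeomorphisms, see Brenier and Gangbo~\cite{BG}. De Pascale, Louet and Santambrogio~\cite{DLS} approximate transport plans by Lipschitz transport maps. These are density statements. A sharp bound on the distortion has to account for planar topology, since parts of a surface that travel to different places cannot pass through each other.

\subsection{Contributions of the article}
Let $d_L$ be the SRNF distance computed with $L$-bi-Lipschitz reparametrizations only. The main theorem of~\cite{HBK} says that $d_L$ decreases to the WFR distance as $L\to\infty$. Our main result, Theorem~\ref{thm:main}, bounds the difference by $CL^{-1/3}\log L$ for all $C^{1,1}$ surfaces, with or without boundary. It needs no convexity, no nondegeneracy of the Gauss maps and no regularity of the optimal plan. Theorem~\ref{thm:nolog} removes the logarithm for closed real analytic surfaces and for pairs with non-proportional area measures.

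In the last section we prove the matching lower bound $cL^{-1/3}$, cf.\ Theorem~\ref{thm:lower}. It holds for closed surfaces with equal area measures as soon as their unsigned Gauss curvatures differ over one regular normal direction. Such pairs exist in every genus, cf.\ Corollary~\ref{cor:sharp}. Thus the exponent $1/3$ is optimal, and for analytic surfaces the worst case order is exactly $L^{-1/3}$. We do not know whether a logarithm is needed in the class $C^{1,1}$, and we do not determine the exact rate for an individual pair at positive distance.

For the upper bound we divide both surfaces into nested thin annuli, each of which collects points with nearly the same component of the normal in a random direction. A single twist map then realizes an arbitrary coupling between corresponding annuli. The ingredients we borrow are Peano's curve, Knothe's rearrangement~\cite{Knothe} and the description of monotone twist maps by generating functions~\cite{Gole}. The lower bound balances the fineness of a laminate against the length of its interfaces, in the spirit of Kohn and M\"uller~\cite{KM}.

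\section{Preliminaries}
\subsection{The SRNF and WFR distances}
Let $M$ be a smooth, compact, connected, oriented Riemannian surface, possibly with boundary. The SRNF of an immersion $f:M\to\R^3$ is $q_f=\sqrt{a_f}\,n_f$, where $a_f$ is the area factor and $n_f$ the unit normal. The group $\Gamma(M)$ of orientation preserving bi-Lipschitz homeomorphisms acts isometrically on $L^2(M,\R^3)$ by $q*\gamma=\sqrt{J_\gamma}\;q\circ\gamma$, where $J_\gamma$ is the Jacobian. The area measure $\mu_q$ is the pushforward of $|q|^2\,d\mathrm{vol}$ to $S^2$ under $q/|q|$. For finite measures on $S^2$,
\[
\WFR(\mu_1,\mu_2)^2=\mu_1(S^2)+\mu_2(S^2)-2\sup\int_{S^2\times S^2}\langle u,v\rangle_+\,d\sqrt{\sigma_1\sigma_2},
\]
where $\sigma_1$ ranges over measures with first marginal $\mu_1$ and $\sigma_2$ over measures with second marginal $\mu_2$. This is a metric~\cite{CPSV,LMS}.

\begin{theorem}[{\cite[Theorem 3.1]{HBK}}]\label{thm:HBK}
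For all $q_1,q_2\in L^2(M,\R^3)$,
\[\inf_{\gamma\in\Gamma(M)}\|q_1-q_2*\gamma\|_{L^2}=\WFR(\mu_{q_1},\mu_{q_2}).\]
\end{theorem}

\begin{definition}
Let $\Gamma_L(M)$ be the set of $\gamma\in\Gamma(M)$ for which $\gamma$ and $\gamma^{-1}$ are $L$-Lipschitz, and put
\[d_L(q_1,q_2)=\inf_{\gamma\in\Gamma_L(M)}\|q_1-q_2*\gamma\|_{L^2}.\]
\end{definition}

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Constants never depend on $L$ or on the scale $h$ introduced below. For unit vectors $u,v$ and $a,b\ge0$ the triangle inequality gives
\begin{equation}\label{eq:elem}
|a-b|\le|au-bv|,\qquad \max(a,b)\,|u-v|\le2|au-bv|.
\end{equation}

\subsection{Reduction to the unit square}\label{sec:red}
Let $S=[0,1]^2$.

\begin{lemma}\label{lem:knothe}
Fix a triangulation of $S$ without vertical interior edges. Let $\rho$ be a probability density with $C_0^{-1}\le\rho\le C_0$ that is $C_0$-Lipschitz on each triangle, and let $\bar\rho(x)=\int_0^1\rho(x,y)\,dy$. Then
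\[\Xi_\rho(x,y)=\Big(\int_0^x\bar\rho,\ \frac1{\bar\rho(x)}\int_0^y\rho(x,y')\,dy'\Big)\]
is a bi-Lipschitz homeomorphism of $S$ with Jacobian $\rho$. Its constant depends only on $C_0$ and the triangulation.
\end{lemma}
\begin{proof}
The jumps of $\rho$ lie on graphs of affine functions of $x$, so $\int_0^y\rho(x,y')\,dy'$ is Lipschitz in $(x,y)$. The map is triangular, and its diagonal derivatives $\bar\rho$ and $\rho/\bar\rho$ are bounded below.
\end{proof}

Let $q_1,q_2$ be Lipschitz and nowhere zero, and let $N_i=\|q_i\|_{L^2}$. We have
\[\|q_1-q_2*\gamma\|^2=(N_1-N_2)^2+N_1N_2\,\|q_1/N_1-(q_2/N_2)*\gamma\|^2 .\]
So $d_L-\WFR$ is at most $\sqrt{N_1N_2}$ times the same quantity for the normalized pair. In proving upper bounds we therefore assume $N_1=N_2=1$, and we write $\delta=\WFR(\mu_{q_1},\mu_{q_2})$.

Triangulate $M$ smoothly and cut it along edges to obtain a disc. This gives an orientation preserving map $\Theta:S\to M$ that is injective on the interior and a smooth embedding on each triangle of some triangulation of $S$. After a small perturbation no interior edge is vertical. Let $\Xi_i$ be the map of Lemma~\ref{lem:knothe} for the density $|q_i\circ\Theta|^2J_\Theta$. Then
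\[n_i:=q_i*(\Theta\circ\Xi_i^{-1})\]
is a Lipschitz map $S\to S^2$ that pushes Lebesgue measure forward to $\mu_{q_i}$.

By a \emph{rearrangement} we mean a bijection $\gamma$ of $S$, up to null sets, such that $\gamma$ and $\gamma^{-1}$ are measurable and preserve null sets. Its Jacobian is a Radon--Nikodym derivative, and we put $E(\gamma)=\|n_1-n_2*\gamma\|_{L^2(S)}$. By Theorem~\ref{thm:HBK} there are rearrangements with $E(\gamma)$ arbitrarily close to $\delta$. Conversely, let $\beta$ be the restriction of $\Xi_2\circ\Xi_1^{-1}$ to $\partial S$. If $\gamma\in\Gamma_L(S)$ equals $\beta$ on $\partial S$, then $\Xi_2^{-1}\circ\gamma\circ\Xi_1$ fixes $\partial S$ pointwise and descends to $M$. Hence
\begin{equation}\label{eq:descend}
d_{CL}(q_1,q_2)\le E(\gamma).
\end{equation}
The factor $C$ in front of $L$ is harmless for our rates. Since the identity is always admissible, it suffices to treat large $L$.

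\section{The SRNF distance with bounded distortion}
\subsection{The rate of convergence to the WFR distance}
\begin{theorem}\label{thm:main}
Let $q_1,q_2:M\to\R^3$ be $K$-Lipschitz with $K^{-1}\le|q_i|\le K$. There is $C=C(M,K)$ such that for all $L\ge2$
\[
\WFR(\mu_{q_1},\mu_{q_2})\le d_L(q_1,q_2)\le\WFR(\mu_{q_1},\mu_{q_2})+C\,\frac{\log L}{L^{1/3}}.
\]
In particular this holds for the SRNFs of any two $C^{1,1}$ immersions.
\end{theorem}

\begin{remark}
There is no uniform rate for Lipschitz surfaces. The corrugated sheets $f_k(x,y)=(x,y,\dist(x,\Z/k))$ on $S$ all have the same area measure, and their normals converge weakly to a vector of length $1/\sqrt2$. For fixed $L$ the unit vector fields $n_{f_1}\circ\gamma$, $\gamma\in\Gamma_L(S)$, form a precompact set in $L^2$. By~\eqref{eq:elem}, $\liminf_kd_L(q_{f_k},q_{f_1})$ is bounded below independently of $L$.
\end{remark}

We prepare the proof with three lemmas and a proposition. The first lemma constructs the annuli.

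Fix a small number $h=3^{-k}/2$. We use the following hierarchy of \emph{cells}. The children of $S$ are its four quarters. Every other square of side larger than $h$ is cut into three equal columns, and every column into three squares. The cell $Q$ has centre $x_Q$ and size $r_Q=|Q|^{1/2}$. Each cell other than $S$ carries an oriented diagonal. The diagonals of the quarters form a counterclockwise loop through the midpoints of the sides of $S$. The diagonals of three siblings form a zigzag path with the same initial and final point as the diagonal of their parent.

After a rotation and a translation, a rectangle with an oriented diagonal is $[0,a]\times[0,b]$ with the diagonal starting at the origin. On it we use the area preserving coordinates
\[\xi=x+y,\qquad \eta=(y-x)/2 .\]
Thus $\eta$ increases to the left of the direction of travel. A \emph{slab decomposition} of the rectangle is a division by graphs of $C$-Lipschitz functions of $\xi$ into slabs of $\eta$-thickness $\theta_j(\xi)\le Ch$, numbered by consecutive integers from right to left. Slabs may be empty.

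\begin{definition}
A \emph{scheme} is a tree of cells with root $S$, together with a nonempty interval of integers $I(Q)$, called labels, for each node $Q$. Each node has all of its children or none, and the leaves are squares other than $S$. We require $I(Q')+\{-2,\dots,2\}\subset I(Q)$ whenever $Q'$ is a child of $Q$. For $j\in I(S)$ put
\[\ell_j=\sum_{Q:\ j\in I(Q)}r_Q .\]
\end{definition}
Clearly $\ell_j\ge1$. Passing from a node to its parent shows $\ell_j\approx\ell_{j+1}$. When convenient we shift the labels so that $I(S)=\{1,\dots,J\}$.

\begin{lemma}\label{lem:lanes}
Consider a scheme and numbers $m_j>0$ with $m_j\approx m_{j+1}$ and $\sum_jm_j/\ell_j\le h^2$. There are numbers $\Lambda_j\approx\ell_j$ and $w_j=m_j/\Lambda_j$, and for each leaf $Q$ a rectangle $\hat Q$ whose sides are within $O(h^2)$ of those of $Q$, with the following property. For any slab decompositions of the rectangles $\hat Q$, indexed by $I(Q)$, the square $S$ is tiled by $J$ \emph{lanes}, which are the images of area and orientation preserving, piecewise bi-Lipschitz maps
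\[\psi_j:\{(s,y):s\in\R/\Lambda_j\Z,\ 0\le y\le w_j+\theta_j(s)\}\to S\]
such that:
\begin{enumerate}
\item[(i)] $\psi_j$ maps the lower and upper boundary, with speed $\approx1$, onto closed curves $c_{j-1}$ and $c_j$. Here $c_0=\partial S$, the curves $c_1,\dots,c_{J-1}$ are Jordan curves, and $c_J$ runs around a cross with four equal arms at the centre of $S$. Apart from identifying the two sides of the cross, the maps $\psi_j$ are injective.
\item[(ii)] For each leaf $Q$ with $j\in I(Q)$ there is an interval, its \emph{window}, on which $s-\xi$ is constant and $\theta_j$ is the thickness of the $j$-th slab of $\hat Q$. There $\psi_j(s,y)$ is within $O(h)$ of the section of this slab at $\xi$. The windows are disjoint, and $\theta_j=0$ outside them.
\item[(iii)] $|\partial_s\psi_j|\lesssim1$. Moreover $|\partial_y\psi_j|\lesssim1$ over the windows and $|\partial_y\psi_j|\lesssim1/w_j$ elsewhere.
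\item[(iv)] $\R/\Lambda_j\Z$ is the union of sets $\Sigma_Q$, indexed by the nodes with $j\in I(Q)$, such that $|\Sigma_Q|\lesssim r_Q$ and $\psi_j(s,y)$ is within $O(r_Q)$ of $Q$ for $s\in\Sigma_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the layout.} For the moment let $w_j>0$ be arbitrary with $\sum_jw_j\le h/100$. For an interval $I$ of labels put $W=\sum_{j\in I}w_j$. The \emph{hexagon} for $I$ in the rectangle $[0,a]\times[0,b]$ is
\[H=\{W\le x+y\le a+b-W\}.\]
Its two slanted sides are its \emph{doors}. Each door is divided from right to left among the labels, with $j$ receiving $\eta$-length $w_j$. We use two operations.

\emph{Bypassing.} The smallest label $j$ takes the strip $\{\min(y,a-x)\le w_j\}$ along the right boundary of $H$. This strip consists of two parallelograms. What remains is the hexagon for $I\setminus\{j\}$ in $[0,a-w_j]\times[w_j,b]$. In the same way the largest label can take a strip along the left boundary.

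\emph{Splitting.} Cut the rectangle into three equal parts with zigzag diagonals, say by vertical lines, and take the hexagon for $I$ in each part. These cover $H$ except for two right isosceles triangles whose legs are doors. The first triangle has its apex at $(a/3,b-W)$ and its hypotenuse on the top side. The labels cross each triangle in strips of width $w_j$ parallel to the hypotenuse. The segment from $(a/3,0)$ to the apex lies on the right boundary of both adjacent hexagons. We call it the right \emph{slit}, and $(a/3,0)$ its foot. The second cut gives a left slit.

We begin with the hexagons for $I(S)$ in the four quarters, joined by four such triangles. Their common sides form the cross. Suppose that a node $Q$ has received a hexagon for the labels of its parent. We bypass the labels outside $I(Q)$ and call the remaining hexagon $H_Q$. If $Q$ is not a leaf, we split $H_Q$ in the same way as $Q$ and pass the three hexagons to its children. Along a branch each label is bypassed at most once. So the sides of the rectangle of $H_Q$ are within $\sum_jw_j$ of those of $Q$.

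If $Q$ is a leaf, let $\hat Q=[W,a]\times[0,b-W]$ in the coordinates of $H_Q$. Each section $\{\xi=\mathrm{const}\}$ of $H_Q$ is the section of $\hat Q$ prolonged by $W$. We divide $H_Q$ by graphs so that the label $j$ has thickness $w_j+\theta_j(\xi)$.

Each label $j$ now occupies a closed chain of pieces. Its neighbours on the two sides are $j-1$ and $j+1$, except along $\partial S$, the cross and the slits. Both sides of the right slit of $H_Q$ belong to $j=\min I(Q)$, which bypasses all children of $Q$. The foot lies on the strip in which $j-1$ bypasses $Q$. We transfer from $j$ to $j-1$ the thin isosceles triangle whose axis is the slit and whose base, centred at the foot, has length $\min(w_{j-1},w_j)$. We call it a \emph{spike}, and we treat left slits in the same way. Because of the margin $2$ in the definition of a scheme, a strip that is narrowed in this way never receives a spike. The resulting lanes are bounded by curves as in (i).

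\emph{Step 2: the widths.} Define $\Lambda_j(w)$ by requiring that $w_j\Lambda_j(w)$ be the area of the $j$-th lane minus the areas of its slabs. It is continuous in $w$ and independent of the slab decompositions. Bypassing a cell $Q$ or crossing a leaf $Q$ contributes $\approx r_Q$ to $\Lambda_j(w)$. The triangles and spikes of a node $Q$ contribute $O(r_Q)$. The sizes of the children of a node add up to between $\sqrt3$ and $2$ times its size. Therefore $\ell_j$ is comparable to the total size of the cells that $j$ bypasses and the leaves that it crosses. It follows that $C_0^{-1}\ell_j\le\Lambda_j(w)\le C_0\ell_j$ with an absolute constant.

For small $h$ the map $w\mapsto(m_j/\Lambda_j(w))_j$ is thus a continuous self-map of the box $\prod_j[m_j/(C_0\ell_j),\,C_0m_j/\ell_j]$. We choose $w$ to be a fixed point, which exists by Brouwer's theorem. Then $w_j\approx w_{j+1}$ and $\sum_jw_j\lesssim h^2$.

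\emph{Step 3: the parametrization.} In a leaf we take $s=\xi+\mathrm{const}$ and let $y$ be the $\eta$-distance from the right boundary of the lane. This is an area preserving shear with bounded derivative, and (ii) holds.

We cut the rest of the lane by transversal segments into \emph{tiles}. A tile is a chain of at most six triangles, each with exactly one side on the boundary of the lane. For some $r\lesssim1$ we require that these triangles have diameter $\lesssim r$ and area $\approx rw_j$, and that their boundary sides have length $\approx r$. The pieces of Step 1 have this form:
\begin{itemize}
\item A possibly narrowed half of a bypass, and a trapezoid in which $j$ crosses a connecting triangle, are cut by a diagonal into two triangles.
\item For the label next to the apex, that trapezoid is itself a triangle. We add a piece of length $w_j$ from each adjacent strip and obtain five triangles, with $r=w_j$.
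\item In a parallelogram carrying a spike, we join the point opposite the foot to the three vertices of the spike. This gives two triangles and two quadrilaterals, hence six triangles.
\end{itemize}
Map $S$ piecewise affinely onto a tile, with the vertical sides going to its two ends. For this we use one of finitely many fixed triangulations of $S$ without vertical interior edges. The derivative is $O(r)$ and the Jacobian is $\approx rw_j$. Precompose with $\Xi_\rho^{-1}$, where $\rho$ is the normalized Jacobian. The result has constant Jacobian. It is still affine on the vertical sides, because $\rho$ is constant along each of them. Finally rescale $S$ to a rectangle of height $w_j$ and of the same area as the tile. Its length is $\approx r$. The resulting area preserving maps fit together and satisfy (i) and (iii).

For (iv), assign the window of a leaf and the connecting triangles of a node to that node. Assign the bypass of a cell, including its spike, to the parent of that cell.
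\end{proof}

Now take two schemes with the same label set $I(S)$, distinguished by an index $i=1,2$, and suppose that
\begin{equation}\label{eq:room}
\sum_j(\ell_{1,j}+\ell_{2,j})\le Lh^2 .
\end{equation}
Then Lemma~\ref{lem:lanes} applies to both with $m_j=\ell_{1,j}\ell_{2,j}/L$. Fix slab decompositions. When working with a single label we omit the index $j$. We use coordinates $s$ and $t$ along the first and second lane, and put
\[\nu=t/\Lambda_2-s/\Lambda_1,\qquad \chi(\nu)=(1-|\nu-1|)_+ .\]
The integer translates of $\chi$ add up to one. The group $\Z$ acts on the $(s,t)$-plane by translation by $(\Lambda_1,\Lambda_2)$.

\begin{lemma}\label{lem:twist}
For each label let $\rho_1,\rho_2\ge0$ be $\Z$-invariant Lipschitz functions supported in $\{0\le\nu\le4\}$, with $\rho_i\lesssim1$ and
\[\int\rho_1\,dt=\theta_1(s),\quad\int\rho_2\,ds=\theta_2(t),\quad\int|\partial_s\rho_1|\,dt\lesssim1,\quad\int|\partial_t\rho_2|\,ds\lesssim1 .\]
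Then there is $\gamma\in\Gamma_{CL}(S)$, equal to $\beta$ on $\partial S$, with
\begin{equation}\label{eq:cost}
E(\gamma)^2=\sum_j\int_{\Omega}\big|\sqrt{\pi+\rho_1}\;n_1\circ\Phi_1-\sqrt{\pi+\rho_2}\;n_2\circ\Phi_2\big|^2\,ds\,dt .
\end{equation}
Here, for each label, $\{0\le\nu\le4\}/\Z\subset\Omega\subset\{-2\le\nu\le6\}/\Z$, the function $\pi\approx1/L$ has integral $m_j$ over $\Omega$, and $\Phi_1(s,t)$ and $\Phi_2(s,t)$ are of the form $\psi_1(s,\cdot)$ and $\psi_2(t,\cdot)$.
\end{lemma}

\begin{proof}
We first define $\gamma$ on the curves $c_j$. We use $\beta$ on $c_0$, the dilation about the centre of $S$ on the cross, and orientation preserving maps of constant speed on the others.

Fix a label and put $p=m_j/(\Lambda_1\Lambda_2)\approx1/L$, so that $w_1=p\Lambda_2$ and $w_2=p\Lambda_1$. By (i), the maps on the lower and upper boundary of the lane lift to increasing functions $t=\beta_0(s)$ and $t=\beta_1(s)$ with slopes $\approx\Lambda_2/\Lambda_1$. On each of their graphs $\nu$ oscillates by at most one. So we can choose the lifts with $-2\le\nu\le0$ on the first graph and $4\le\nu\le6$ on the second. Let $\Omega$ be the region between the graphs modulo $\Z$, and set
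\[a_1(s)=w_1-\tfrac p{16}\big(\beta_1(s)-\beta_0(s)\big),\qquad a_2(t)=w_2-\tfrac p{16}\big(\beta_0^{-1}(t)-\beta_1^{-1}(t)\big).\]
These functions are periodic and satisfy $w_i/2\le a_i\le w_i$. Both have the integral $\bar a=m_j-p|\Omega|/16$ over a period. The density
\[\pi(s,t)=\tfrac p{16}+\chi(\nu)\,a_1(s)a_2(t)/\bar a\]
is $\approx p$. Its integrals over the vertical and horizontal sections of $\Omega$ are $w_1$ and $w_2$. Define
\[F_1(s,t)=\int_{\beta_0(s)}^t(\pi+\rho_1)(s,t')\,dt',\qquad F_2(s,t)=\int_s^{\beta_0^{-1}(t)}(\pi+\rho_2)(s',t)\,ds',\]
and $\Phi_1=\psi_1(s,F_1)$, $\Phi_2=\psi_2(t,F_2)$. The maps $(s,F_1)$ and $(t,F_2)$ are bi-Lipschitz homeomorphisms from $\Omega$ onto the domains of $\psi_1$ and $\psi_2$. Their Jacobians are $\pi+\rho_1$ and $\pi+\rho_2$. Hence $\gamma=\Phi_2\circ\Phi_1^{-1}$ maps the first lane onto the second and has the prescribed boundary values. These maps glue to a piecewise bi-Lipschitz homeomorphism of $S$, and~\eqref{eq:cost} is a change of variables.

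It remains to bound the distortion. We have $p\beta_0'+|a_1'|\lesssim w_1/\Lambda_1$ and $p=w_1/\Lambda_2$, with $\Lambda_i\gtrsim1$. So $\pi$ contributes $O(w_1)$ to $|DF_1|$. The function $\rho_1$ contributes $O(1)$ over the windows and nothing elsewhere. By (iii), $|D\Phi_1|\lesssim1$, and likewise $|D\Phi_2|\lesssim1$. Since $\det D\Phi_i\gtrsim1/L$, we get $|(D\Phi_i)^{-1}|\lesssim L$. Thus $|D\gamma|+|D\gamma^{-1}|\lesssim L$.
\end{proof}

This allows us to replace a rearrangement by a homeomorphism of controlled distortion. For cells $Q,Q'$ put
\[G(Q,Q')=\min\big(2,\ |n_1(x_Q)-n_2(x_{Q'})|+r_Q+r_{Q'}\big)^2 .\]

\begin{proposition}\label{prop:real}
Suppose that both schemes contain all cells and satisfy~\eqref{eq:room}. Let $\gamma_1$ be a rearrangement such that $I_1(T)\cap I_2(T')\ne\emptyset$ for all leaves $T,T'$ with $|\gamma_1(T)\cap T'|>0$. Then
\begin{equation}\label{eq:real}
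d_{CL}(q_1,q_2)^2\le\big(E(\gamma_1)+Ch\big)^2+\frac CL\sum_{Q,Q'}r_Qr_{Q'}\,\#\big(I_1(Q)\cap I_2(Q')\big)\,G(Q,Q').
\end{equation}
\end{proposition}

\begin{proof}
For a pair of leaves let $A=|T\cap\gamma_1^{-1}(T')|$, $B=|\gamma_1(T)\cap T'|$ and $c=\langle n_1(x_T),n_2(x_{T'})\rangle$. We suppress the indices $T,T'$. Replacing $n_i$ on each leaf by its value at the centre and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{eq:discrete}
\sum_{T,T'}\big(A+B-2c_+\sqrt{AB}\big)\le\big(E(\gamma_1)+Ch\big)^2,\qquad\sum_{T'}A=\sum_TB=h^2 .
\end{equation}
Multiply each nonzero pair $(A,B)$ by a nonnegative factor. Both the cost and the $2h^{-2}$ constraints in~\eqref{eq:discrete} are linear in these factors. Passing to an optimal vertex, we may assume that at most $2h^{-2}$ pairs are nonzero. Give each of them a label in $I_1(T)\cap I_2(T')$.

Let $\hat A=A|\hat T|/h^2$ and $\hat B=B|\hat T'|/h^2$. Both correction factors are $1+O(h)$. Each summand in~\eqref{eq:discrete} is the squared distance between vectors of lengths $\sqrt A$ and $\sqrt B$ at a fixed angle. So the cost bound persists for $(\hat A,\hat B)$ with a larger $C$.

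Let $\phi_T(\xi)$ be the thickness of $\hat T$ divided by its area. Then $\phi_T\lesssim h^{-1}$ and $|\phi_T'|\lesssim h^{-2}$. Give the $j$-th slab of $\hat T$ the thickness $\phi_T\sum\hat A$, where the sum is over the pairs $(T,T')$ with label $j$. Treat $\hat T'$ in the same way, using $\hat B$. We regard $\phi_T$ and $\phi_{T'}$ as periodic functions supported in their windows. Summing over the pairs with label $j$, put
\[\rho_1=\sum\hat A\,\phi_T(s)\phi_{T'}(t)\,\chi(\nu),\qquad\rho_2=\sum\hat B\,\phi_T(s)\phi_{T'}(t)\,\chi(\nu-2\cdot\mathbf 1_{\{c<0\}}).\]
The windows are disjoint, so the hypotheses of Lemma~\ref{lem:twist} hold. For a pair with $c<0$ the two terms have essentially disjoint supports.

We split the integral~\eqref{eq:cost} into two parts. The first is over the products of windows that belong to nonzero pairs. Their total area in the sets $\Omega$ is $O(1)$. So deleting $\pi$ changes the $L^2$ norm of the integrand by $O(L^{-1/2})$, which is $O(h)$ by~\eqref{eq:room}. Replacing $n_i\circ\Phi_i$ by its value at the centre of the leaf changes the norm by $O(h)$. What is left is exactly $\sum(\hat A+\hat B-2c_+\sqrt{\hat A\hat B})$. This gives the first term of~\eqref{eq:real}.

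On the remaining part $\rho_1=\rho_2=0$, and the integrand is $\pi\,|n_1\circ\Phi_1-n_2\circ\Phi_2|^2$. By (iv) it is $\lesssim G(Q,Q')/L$ over $\Sigma_Q\times\Sigma_{Q'}$. Since $\Omega$ covers the product of the two circles at most eight times, this gives the second term. We conclude by~\eqref{eq:descend}.
\end{proof}

A nearly optimal rearrangement may send a little badly matched mass into every leaf, which would force the sets $I_2(T')$ to be large. The last lemma gathers such mass into few leaves. Put
\[\lambda=\log(1/h),\qquad\epsilon=h\sqrt\lambda,\qquad\Delta=\delta+\epsilon .\]

\begin{lemma}\label{lem:gather}
There is a rearrangement $\gamma_1$ with $E(\gamma_1)\le\delta+C\epsilon$ such that the numbers $D_Q=\operatorname{ess\,sup}_Q|n_1\circ\gamma_1^{-1}-n_2|$ satisfy
\[\sum_TD_T^2\lesssim\lambda\Delta^2/h^2,\]
where $T$ ranges over the squares of side $h$.
\end{lemma}

\begin{proof}
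Choose $\gamma_0$ with $E(\gamma_0)\le\Delta$, and let $D=|n_1\circ\gamma_0^{-1}-n_2|$. By~\eqref{eq:elem}, $\int D^2\le4\Delta^2$. A point has \emph{class} $k$ if $k\ge0$ is the least integer with $D\le2^k\Delta$ there. As $D\le2$, only $O(\lambda)$ classes occur, and they satisfy $2^kh\lesssim1$. Their measures $M_k$ satisfy $\sum_k4^kM_k\lesssim1$.

Identify $S$ with $[0,1]$, up to null sets, by a measure preserving, $\frac12$-H\"older Peano curve. For each $k$ divide $[0,1]$ into $O(4^{-k}h^{-2})$ intervals of length at most $4^kh^2$, each containing measure at most $h^2$ of class $k$. We call the part of class $k$ in such an interval a \emph{group}. Order all groups by the left endpoints of their intervals. Let $\sigma$ be the measure preserving rearrangement that lays them down in this order as consecutive intervals.

Consider a group of class $k$ whose interval starts at $t_0$. Every point to the left of $t_0$ belongs to an earlier group. In each class at most one earlier group reaches beyond $t_0$. Hence the image of the group starts in $[t_0,t_0+C\lambda h^2]$. Back in $S$, this gives $|\sigma(y)-y|\lesssim2^kh+\epsilon$ on class $k$. Therefore $\|n_2\circ\sigma-n_2\|_{L^2}\lesssim\epsilon$, and $\gamma_1=\sigma\circ\gamma_0$ satisfies $E(\gamma_1)\le\delta+C\epsilon$.

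On the image of a group of class $k$ we have $|n_1\circ\gamma_1^{-1}-n_2|\lesssim2^k\Delta$. This image has diameter $O(h)$, so it meets $O(1)$ squares $T$. Each class thus contributes $O(\Delta^2/h^2)$ to the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality follows from Theorem~\ref{thm:HBK}. For the second, take $\gamma_1$ from Lemma~\ref{lem:gather}. Let $k_Q\ge1$ be the number of generations from $Q$ down to the squares of side $h$, both included. For $Q\neq S$, a large constant $C_1$ and a unit vector $e$, define
\[\omega_1(Q)=C_1(r_Q+k_Q\Delta),\qquad\omega_2(Q)=\omega_1(Q)+D_Q,\]
\[I_i(Q)=\{j\in\Z:|j\Delta-\langle e,n_i(x_Q)\rangle|\le\omega_i(Q)\}.\]
For the root take $I(S)=\{j:|j\Delta|\le\omega(S)\}$ in both schemes, where $\omega_i(S)=\omega(S)$ exceeds all other $\omega_2(Q)$ by $1+2\Delta$. Then $\omega(S)\lesssim1+\lambda\Delta$.

If $C_1$ is large compared to the Lipschitz constants of $n_1$ and $n_2$, these are schemes. If $|\gamma_1(T)\cap T'|>0$, then $|n_1(x_T)-n_2(x_{T'})|\le D_{T'}+Ch$. So the label $\lfloor\langle e,n_1(x_T)\rangle/\Delta\rfloor$ lies in $I_1(T)\cap I_2(T')$.

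There are $O(\lambda)$ generations, and in each of them $\sum r_Q^2=1$ and $\sum D_Q^2\le\sum_TD_T^2$. Also $\sum_Qr_Qk_Q\lesssim1/h$ and $\Delta/h\ge\sqrt\lambda$. The Cauchy--Schwarz inequality in each generation gives
\begin{equation}\label{eq:sums}
\sum_Qr_Q\,\omega_1(Q)\lesssim\lambda^{1/2}\Delta/h,\qquad\sum_Qr_Q\,\omega_2(Q)\lesssim\lambda^{3/2}\Delta/h .
\end{equation}
Since $\#I_i(Q)\le3\omega_i(Q)/\Delta$, condition~\eqref{eq:room} holds as soon as $L\ge C\lambda^{3/2}h^{-3}$. We choose the smallest $h$ for which this is true. Then $\epsilon\approx L^{-1/3}\log L$.

Now let $e$ be uniformly distributed on $S^2$. For $Q,Q'\ne S$ write $d=|n_1(x_Q)-n_2(x_{Q'})|$ and $\bar\omega=\omega_1(Q)+\omega_2(Q')$. The number $\langle e,n_1(x_Q)-n_2(x_{Q'})\rangle$ is uniformly distributed on $[-d,d]$. So the two label sets meet with probability at most $\min(1,\bar\omega/d)$. They have at most $3\min(\omega_1(Q),\omega_2(Q'))/\Delta$ common labels, and $G(Q,Q')\le2(d+\bar\omega)$. Hence
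\[\mathbb E\,\#\big(I_1(Q)\cap I_2(Q')\big)\,G(Q,Q')\lesssim\omega_1(Q)\,\omega_2(Q')/\Delta .\]
This also holds if one of the cells is $S$, because $\omega(S)\ge1$. By~\eqref{eq:sums}, there is an $e$ for which the last term in~\eqref{eq:real} is $\lesssim\lambda^2\Delta/(Lh^2)\lesssim\epsilon\Delta$. We obtain
\[d_{CL}(q_1,q_2)^2\le(\delta+C\epsilon)^2+C\epsilon(\delta+\epsilon)\le(\delta+C'\epsilon)^2 .\qedhere\]
\end{proof}

\subsection{Removing the logarithm}
From now on constants may depend on the pair of surfaces.

\begin{theorem}\label{thm:nolog}
Let $f,g:M\to\R^3$ be $C^{1,1}$ immersions. Assume that either
\begin{enumerate}
\item[a.)] $\mu_{q_f}$ and $\mu_{q_g}$ are not proportional, or
\item[b.)] $M$ is closed and $f,g$ are real analytic.
\end{enumerate}
Then $d_L(q_f,q_g)\le\WFR(\mu_{q_f},\mu_{q_g})+CL^{-1/3}$ for all $L\ge1$.
\end{theorem}

For b.) we recall two classical properties of a nonconstant real analytic function $z$ on a closed connected surface. First, its set $Z$ of critical values is finite, and \L ojasiewicz's inequality gives $\alpha\in(0,1)$ with
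\begin{equation}\label{eq:loj}
|\nabla z|\gtrsim\dist(z,Z)^\alpha,
\end{equation}
see~\cite[Section 6]{BM}. Second, every level set of $z$ can be covered by $C/r$ balls of radius $r$ for all $r\le1$, with $C$ independent of the level, see~\cite[Chapter 5]{YC}. In particular the level sets have uniformly bounded length.

\begin{proof}
We normalize as in Section~\ref{sec:red} and take $h\approx L^{-1/3}$, with a sufficiently large constant.

In case a.) we have $\delta>0$. Use all cells, the labels $I_i(Q)=\{j:|j|\le2k_Q\}$, and any $\gamma_1$ with $E(\gamma_1)\le\delta+h$. Then $\sum_j\ell_{i,j}\lesssim1/h$, so~\eqref{eq:room} holds. The double sum in~\eqref{eq:real} is at most $4\sum_j\ell_{1,j}\ell_{2,j}\lesssim h^{-2}$. Hence $d_{CL}^2\le(\delta+Ch)^2+Ch$, and $d_{CL}\le\delta+C(1+1/\delta)h$.

In case b.) we may now assume $\delta=0$, so that $n_1$ and $n_2$ have the same distribution. Fix a unit vector $e$. The functions $z_1=\langle e,n_f\rangle$ and $z_2=\langle e,n_g\rangle$ are analytic. They are nonconstant, since each has mean zero for the induced area and equals $\pm1$ at a highest point of the surface. Choose a finite set $Z$ and an exponent $\alpha$ for which~\eqref{eq:loj} holds for both, and put
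\[\tau(t)=\int_{-1}^t\dist(t',Z)^{-\alpha}\,dt',\qquad\zeta_i=\tau\circ z_i .\]
Then $|\nabla\zeta_i|\gtrsim1$ outside $z_i^{-1}(Z)$. We transfer these functions to $S$ by $\Theta\circ\Xi_i^{-1}$. Outside finitely many Lipschitz curves, $z_i$ then has bounded second derivatives. The \emph{label of a point} is $\lfloor\zeta_i/h\rfloor$.

\emph{Step 1: the schemes.} Call a square \emph{good} if it misses these curves and if, throughout it, the derivative of $z_i$ along the left unit normal of its diagonal is at least $\frac12|\nabla z_i|>0$. In the $i$-th tree we stop subdividing at good squares and at squares of side $h$. Put
\[I_i(Q)=\{j:\dist(jh,\zeta_i(Q))\le3r_Q\},\qquad I(S)=\{j:\dist(jh,[0,\tau(1)])\le3\}.\]
These are schemes. We claim that
\begin{equation}\label{eq:l2}
\sum_j(\ell_{i,j})^2\lesssim1/h .
\end{equation}
We drop the index $i$ while proving this.

The total area $a_r$ of the nodes of size $r$ is bounded by a constant times a positive power of $r$. To see this, consider a generation of squares of side $R\approx\sqrt r$. Those that meet the exceptional curves have total area $O(R)$. Among the others, those on which $|\nabla z|\le CR$ somewhere have total area $O(R^{(1-\alpha)/\alpha})$, by~\eqref{eq:loj} and the coarea formula. On each remaining square the direction of $\nabla z$ varies by less than $15^\circ$, if $C$ is large. All four diagonal directions occur among the nine subsquares of any square, so here at least one of the nine is good. Thus the nodes of size $r$ cover a fraction $\lesssim(8/9)^{\log_3(R/r)}$ of such a square, which proves the bound on $a_r$.

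Let $\ell_j(r)$ be the contribution of the nodes of size $r$ to $\ell_j$. From a node with $j\in I(Q)$, a gradient line of length $O(r)$ in $M$ leads to $\{\zeta=jh\}$ or to $z^{-1}(Z)$. The covering bound therefore gives $\ell_j(r)\lesssim1$. Next let $P_r(t)$ be $r$ times the number of nodes of size $r$ with $t\in z(Q)$. Then $P_r\lesssim1$ and $\int P_r\lesssim a_r$. Since $\tau'\in L^p$ for some $p>1$, H\"older's inequality gives $\alpha'>0$ with
\[\sum_j\ell_j(r)\lesssim\frac1h\sum_{r_Q=r}r\,\big(\operatorname{osc}_Q\zeta+r\big)=\frac1h\Big(\int\tau'P_r+a_r\Big)\lesssim\frac{r^{\alpha'}}h .\]
So $(\sum_j\ell_j(r)^2)^{1/2}\lesssim r^{\alpha'/2}h^{-1/2}$. Summing over the geometric sequence of sizes proves~\eqref{eq:l2}. Consequently~\eqref{eq:room} holds and $\sum_jm_j\lesssim h^2$.

\emph{Step 2: the coupling.} Let $\iota_Q:Q\to\hat Q$ be the natural affine map. Its derivative is $\mathrm{Id}+O(h)$. In a good leaf we take as slabs the images of the sets of constant label. They are bounded by Lipschitz graphs because the leaf is good, and they have thickness $O(h)$ because $|\nabla\zeta_i|\gtrsim1$. In any other leaf we take slabs of the same areas as these images, each with a constant proportion of the thickness of $\hat Q$.

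Fix a label $j$ and write $\theta_1=\sum_k\vartheta_k$ as follows. On the window of a good leaf, multiply $\theta_1$ by a Lipschitz partition of unity at scale $h$. On any other window use a single term. The functions $\vartheta_k$ are $O(1)$-Lipschitz, and their supports have length $O(h)$ and bounded overlap. The same partition, pulled back by $\iota_Q$, splits Lebesgue measure on the points of label $j$ into measures $\mathfrak m_k$. Each has a support of diameter $O(h)$ and mass $M_k=(1+O(h))\int\vartheta_k$. We discard terms of mass zero. Define $\vartheta'_l,\mathfrak m'_l,M'_l$ in the same way for the second surface.

The label of a point is a function of its normal. Hence $\sum_k(n_1)_*\mathfrak m_k=\sum_l(n_2)_*\mathfrak m'_l=:\mu$. The matrix
\[A_{kl}=\int\frac{d(n_1)_*\mathfrak m_k}{d\mu}\,\frac{d(n_2)_*\mathfrak m'_l}{d\mu}\,d\mu\]
has row sums $M_k$ and column sums $M'_l$. Put
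\[\rho_1=\chi(\nu)\sum_{k,l}A_{kl}\frac{\vartheta_k(s)}{M_k}\frac{\vartheta'_l(t)}{\int\vartheta'_l},\qquad\rho_2=\chi(\nu)\sum_{k,l}A_{kl}\frac{\vartheta_k(s)}{\int\vartheta_k}\frac{\vartheta'_l(t)}{M'_l}.\]
The Lipschitz bounds give $\vartheta_k\lesssim\sqrt{M_k}$ and $\vartheta'_l\lesssim\sqrt{M'_l}$, while $A_{kl}\le\sqrt{M_kM'_l}$. So $\rho_i\lesssim1$, and the other hypotheses of Lemma~\ref{lem:twist} are immediate. We have $\rho_2=(1+O(h))\rho_1$. Where these functions are positive, $|n_1\circ\Phi_1-n_2\circ\Phi_2|\lesssim h$ by (ii). Therefore~\eqref{eq:cost} gives $E(\gamma)^2\lesssim h^2+\sum_jm_j\lesssim h^2$.
\end{proof}

\section{Sharpness of the exponent}
Two surfaces can have the same area measure and yet distribute it differently among the sheets of their Gauss maps. A good matching must then divide one sheet finely between two others. We write $\kappa_f$ for the Gauss curvature of $f$.

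\begin{theorem}\label{thm:lower}
Let $M$ be closed and let $f,g$ be $C^2$ immersions with $\mu_{q_f}=\mu_{q_g}$. Suppose that $n_f$ and $n_g$ have a common regular value $u$ for which the finite lists
\[\big(|\kappa_f(x)|\big)_{x\in n_f^{-1}(u)}\qquad\text{and}\qquad\big(|\kappa_g(y)|\big)_{y\in n_g^{-1}(u)}\]
are not permutations of each other. Then there is $c>0$ such that $d_L(q_f,q_g)\ge cL^{-1/3}$ for all $L\ge1$. In particular, no optimal reparametrization exists.
\end{theorem}

\begin{proof}
Let $(p_a)$ and $(p'_b)$ be the reciprocals of the entries of the two lists. There is $c_0>0$ with the following property: every nonnegative matrix whose row and column sums are within $c_0$ of $(p_a)$ and $(p'_b)$ has a row or a column with two entries $\ge c_0$. Otherwise a limit matrix would have these exact sums and one nonzero entry in each row and column, and the lists would be permutations of each other.

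Choose open discs $U_1,U_2,U_3$ about $u$ of radii $\varrho,2\varrho,3\varrho$. If $\varrho$ is small, both Gauss maps are trivial coverings over a neighbourhood of $\overline{U_3}$, and the area densities of their sheets are within $c_0/2$ of $p_a$ and $p'_b$.

Let $\gamma\in\Gamma_L(M)$ and $\varepsilon>\|q_f-q_g*\gamma\|$. We use the area measures induced by $f$ on the source and by $g$ on the target. Let $J$ be the Jacobian of $\gamma$ for these measures, and let $\mathcal E=|n_f-\sqrt J\,n_g\circ\gamma|^2$. Then $\int\mathcal E\le\varepsilon^2$.

Put $r=N\varepsilon$, with a large constant $N$ to be chosen. If $r>\varrho/2$ there is nothing to prove. Otherwise $U_1$ contains $\gtrsim r^{-2}$ disjoint discs of radius $r$. For one of them, $B$, the set $X=n_f^{-1}(B)\cup(n_g\circ\gamma)^{-1}(B)$ satisfies
\begin{equation}\label{eq:local}
\int_X\mathcal E\lesssim r^2\varepsilon^2 .
\end{equation}
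Let $V_a$ and $V'_b$ be the sheets of $n_f$ and $n_g$ over $B$. For small $t>0$ let $X_0\subset X$ be the set where $\mathcal E\le t^2r^2\max(1,J)$. By~\eqref{eq:local}, the set $X\setminus X_0$ and its image have area $\lesssim r^2/(tN)^2$. By~\eqref{eq:elem}, on $X_0$ we have $J=1+O(t)$ and $|n_f-n_g\circ\gamma|\le2tr$. So a point of $X_0$ can have just one of its two normals in $B$ only if both are within $O(tr)$ of $\partial B$. It follows that the matrix
\[A_{ab}=\operatorname{area}\big(X_0\cap V_a\cap\gamma^{-1}(V'_b)\big)\big/\operatorname{area}(B)\]
has row and column sums within $c_0/2+O(t+(tN)^{-2})$ of $(p_a)$ and $(p'_b)$. Fix $t$ small and then $N$ large. Some row or column now has two entries $\ge c_0$. Exchanging $f$ with $g$ and $\gamma$ with $\gamma^{-1}$ if necessary, we find a sheet $V_a$ with two subsets of area $\gtrsim r^2$ that are mapped into different sheets $V'_b$ and $V'_{b'}$.

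Let $\varphi$ be a fixed Lipschitz function that equals one on the $b$-th sheet of $n_g$ over $U_2$ and vanishes outside the $b$-th sheet over $U_3$. Then $\varphi\circ\gamma$ equals one on the first subset and zero on the second. As $V_a$ is uniformly bi-Lipschitz to a disc of radius $r$, the Poincar\'e inequality gives $\int_{V_a}|\nabla(\varphi\circ\gamma)|\gtrsim r$. This gradient is $O(L)$. It vanishes unless $n_g\circ\gamma\notin U_2$, and at such points of $V_a$ we have $\mathcal E\gtrsim1$ by~\eqref{eq:elem}. Therefore
\[r\lesssim L\int_{V_a}\mathcal E\lesssim Lr^2\varepsilon^2 ,\]
that is, $\varepsilon^3\gtrsim1/L$.
\end{proof}

\begin{corollary}\label{cor:sharp}
\begin{enumerate}
\item[a.)] Let $f,g$ be the standard parametrizations of two non-congruent tori of revolution with the same axis and the same area. Then $\WFR(\mu_{q_f},\mu_{q_g})=0$ and $d_L(q_f,q_g)\approx L^{-1/3}$.
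\item[b.)] Every closed $M$ has smooth embeddings $f,g$ with $\WFR(\mu_{q_f},\mu_{q_g})=0$ and $d_L(q_f,q_g)\gtrsim L^{-1/3}$.
\end{enumerate}
Hence the exponent $1/3$ in Theorem~\ref{thm:main} is optimal for every closed $M$, and the order in Theorem~\ref{thm:nolog}\,b.) is optimal.
\end{corollary}

\begin{proof}
On a torus with radii $a>b$, a normal direction of latitude $\theta\in(-\pi/2,\pi/2)$ has two preimages. At these points $1/|\kappa|=b(a\pm b\cos\theta)/\cos\theta$. The sum $2ab/\cos\theta$ depends only on the area $4\pi^2ab$, so the area measures agree. This observation is due to Horn~\cite{Horn}. The difference $2b^2$ distinguishes the two tori. Part a.) now follows from Theorems~\ref{thm:nolog} and~\ref{thm:lower}.

For b.) take an embedding whose image contains a planar disc, and a small, nonzero, compactly supported smooth function on the plane. Obtain $f$ by inserting two disjoint copies of its graph into the disc. Obtain $g$ by inserting one copy dilated by $\sqrt2$. The area measures agree. The Gauss image of the graph has nonempty interior, so by Sard's theorem it contains a common regular value of $n_f$ and $n_g$. This value has more preimages under $n_f$ than under $n_g$, and Theorem~\ref{thm:lower} applies.
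\end{proof}

\end{document}
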